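# Charge transport in gapless electron-hole systems with arbitrary anisotropic band dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within semiclassical Boltzmann theory, we determine how the impurity-limited dc conductivity scales at a band touching whose dispersion exponent differs from axis to axis. We prove matching upper and lower bounds for the full collision equation, without a relaxation-time ansatz. For Thomas-Fermi screened Coulomb disorder we obtain a closed formula for the Fermi-energy exponent along every axis. It holds in two and three dimensions, and in higher dimensions under an integrability condition that the standard dispersions satisfy. For three-dimensional semi-Dirac fermions it gives $E_F^{13/4}$ and $E_F^{11/4}$. We also determine the weak-screening exponents of multi-Weyl semimetals, for which only a range had been proposed. For a node of charge $J$ with a flattened Fermi surface, the axial conductivity scales as $E_F^{8/(J+1)}$, against $E_F^{2+2/J}$ for a non-chiral band with the same dispersion. Chirality can therefore change a transport exponent. The temperature exponents equal the Fermi-energy exponents, with thermal screening included.

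## I. INTRODUCTION AND BACKGROUND

Many gapless materials disperse with different powers of momentum in different directions. Multi-Weyl nodes are linear along one axis and quadratic or cubic along the other two [1]. Semi-Dirac nodes are quadratic along one axis and linear along the rest, and they occur in both two and three dimensions [2,3]. As the carrier density falls, the Fermi surface of such a system becomes an ever thinner pancake or needle.

Das Sarma and Hwang [4] obtained the Boltzmann scaling laws for the isotropic dispersion $E\propto k^\alpha$ in $d$ dimensions. They found $\sigma\sim E_F^\delta$, with $\delta=2(d-1)/\alpha$ for strongly screened Coulomb disorder, $2+2(d-2)/\alpha$ for unscreened Coulomb disorder, and $2-2/\alpha$ for short-range disorder. Their exponents do not depend on chirality. Neglecting the temperature dependence of screening, they also found $\sigma\sim T^\gamma$ at the node, with $\gamma=\delta$.

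We ask what replaces these laws when each axis has its own $\alpha$. There is then no single $k_F$ to compare with the screening wave vector $q_s$, and a collision can be wide-angle in one direction and small-angle in another. The factor $1-\cos\theta$ must be replaced by an integral equation, which is equivalent to the ladder vertex correction [5].

Several cases have been studied. Rodionov, Kugel and Nori [6] treated linear cones with unequal velocities, and Adroguer *et al.* [7] treated two-dimensional (2D) semi-Dirac fermions with short-range disorder. Recent exact results for superlattices take the relaxation time as given [8]. The closest work is that of Park, Woo, Mele and Min on multi-Weyl nodes [9] and of Park, Woo and Min on the 2D semi-Dirac point [10]. They derived the short-range and strong-screening exponents and solved the remaining cases numerically. For weak screening, Ref. [9] writes

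$$\sigma_{xx}\sim E_F^{2-2/J+4\zeta},\qquad \sigma_{zz}\sim E_F^{4\zeta},$$

with an undetermined $\zeta$, possibly different for the two components, expected to lie in $[1/J,1]$.

We derive the screened Coulomb exponents for general anisotropic dispersion, including a regime that the strong-screening formulas miss. We also show that $\zeta=1/J$ for $\sigma_{xx}$ and $\zeta=2/(J+1)$ for $\sigma_{zz}$ when the Fermi surface is a weakly screened pancake.

Our lower bounds use the Kohler-Ziman variational principle [11]. Two-sided bounds on transport coefficients go back to Ref. [12], and our upper bound adapts the path method for Markov chains [13]. The new ingredient is the use of cyclotron orbits as the paths, which makes the bound uniform in the anisotropy.

Section II contains the theory and results, and Sec. III discusses them. The Appendix gives the derivation for pancakes.

## II. THEORY AND RESULTS

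We treat arbitrary dimension in Sec. II A, the physical dimensions in Sec. II B, and finite temperature in Sec. II C. We set $\hbar=k_B=1$ and measure energy and momentum in fixed material units. The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the band structure but not on energy, temperature or the impurity potential. We write $X\asymp Y$ when both inequalities hold. When quoting a pure power law we also hold the Coulomb coupling fixed.

### A. Boltzmann conductivity in arbitrary dimension ($d>1$)

The bands are $\pm\varepsilon(\mathbf k)$, with degeneracy $g$. For $\mathbf k\ne0$ the function $\varepsilon$ is positive and twice continuously differentiable, and

$$\varepsilon(\lambda^{a_1}k_1,\dots,\lambda^{a_d}k_d)=\lambda\,\varepsilon(\mathbf k),\qquad 0<a_1\le\dots\le a_d\le1. \tag{1}$$

Thus $\alpha_j=1/a_j\ge1$ is the dispersion exponent along axis $j$. No convexity or mirror symmetry is assumed. Put $A=\sum_ja_j$ and $p=d-1$.

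At energy $E$ write $k_j=K_ju_j$ with $K_j=E^{a_j}$. This maps the Fermi surface to the fixed closed, connected surface $\Sigma=\{\varepsilon(u)=1\}$, which carries the measure $d\nu=\delta(\varepsilon-1)\,d^du$. Euler's relation $\sum_ja_ju_j\partial_j\varepsilon=1$ shows that $\nabla\varepsilon\ne0$ on $\Sigma$. The density of states per flavor is $D(E)=\nu(\Sigma)E^{A-1}/(2\pi)^d$, and the carrier density is $n\propto E^A$.

The Born scattering rate is

$$W_{\mathbf{kk}'}=2\pi n_{\rm imp}U^2\,w(|\mathbf k-\mathbf k'|)\,F(u,u')\,\delta(\varepsilon_{\mathbf k}-\varepsilon_{\mathbf k'}).$$

The overlap factor $F$ is continuous, symmetric and the same for both bands, with $0\le F\le1$ and $F(u,u)=1$. A non-chiral band has $F=1$. The profile $w\ge0$ is continuous and nonincreasing, with $0<w(0)<\infty$. Short-range disorder has $w=1$. For Coulomb disorder with Thomas-Fermi (TF) screening,

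$$w(q)=(q^p+q_s^p)^{-2},\qquad q_s^p=gUD(E_F), \tag{2}$$

where $U=(2\sqrt\pi)^p\,\Gamma(p/2)\,e^2/\kappa$ and $\kappa$ is the background dielectric constant.

The vector mean free path $\ell_i$ obeys $v_i=\int W_{\mathbf{kk}'}(\ell_i-\ell_i')\,d^dk'/(2\pi)^d$, where a prime denotes evaluation at the second point. The conductivity is $\sigma_{ii}=ge^2\int\delta(E-\varepsilon_{\mathbf k})\,v_i\ell_i\,d^dk/(2\pi)^d$. Since $v_i=(E/K_i)\partial_i\varepsilon$, rescaling $\ell_i$ to $\phi$ gives

$$\partial_i\varepsilon(u)=\int w(|K(u-u')|)\,F(u,u')\,(\phi-\phi')\,d\nu', \tag{3}$$

$$\sigma_{ii}=\frac{ge^2}{2\pi n_{\rm imp}U^2}\,\frac{E^2}{K_i^2}\,S_i,\qquad S_i=L_i(\phi)\equiv\int\phi\,\partial_i\varepsilon\,d\nu, \tag{4}$$

with $K={\rm diag}(K_1,\dots,K_d)$. From now on we omit the first factor in Eq. (4).

The operator in Eq. (3) is multiplication by a strictly positive function minus a compact operator. Its null space consists of the constants, and $L_i(1)=0$ by the divergence theorem, so Eq. (3) is solvable. The Cauchy-Schwarz inequality then gives the variational principle

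$$S_i=\max_\phi\frac{L_i(\phi)^2}{\mathcal E(\phi)},\qquad \mathcal E(\phi)=\frac12\iint wF\,(\phi-\phi')^2\,d\nu\,d\nu'. \tag{5}$$

**General result.** Label the axes so that $K_1\ge\dots\ge K_d$, which agrees with Eq. (1) for $E\le1$. With $i^*=\min(i,p)$, define

$$G_i=\int_{[-1,1]^p}z_{i^*}^2\;w\Big(\sqrt{K_1^2z_1^2+\dots+K_p^2z_p^2}\Big)\,d^pz. \tag{6}$$

For every dispersion, overlap factor and potential described above,

$$S_i\lesssim1/G_i. \tag{7}$$

Moreover, $S_i\asymp1/G_i$ in each of the following cases.

- **(a)** For some $0\le m\le d-2$ we have $w(K_{m+1})\gtrsim w(0)$. If $m\ge2$, which requires $d\ge4$, we also assume that the projection of $\nu$ onto $(u_1,\dots,u_m)$ has a square-integrable density $\rho$.
- **(b)** The dispersion is uniaxial, $\varepsilon^2=|x|^{2\alpha}+|y|^{2\beta}$, where $x$ denotes the first $m$ coordinates, $y$ the rest, and $0\le m\le d-1$. The potential is arbitrary. We exclude only the short axis of a pancake ($m=d-1$, $i=d$), which is treated in Sec. II B.

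**Reduction to a step potential.** Any nonincreasing $w$ is a positive superposition of steps $\mathbb 1(q<r)$ with $0<r\le\infty$. Both $\mathcal E$ and $G_i$ are linear in $w$. Let $\mathcal E_r$ denote $\mathcal E$ for one step. For that step $G_i\asymp\Gamma_i(r)$, where

$$\Gamma_i(r)=\eta_{i^*}^2\,\eta_1\cdots\eta_p,\qquad \eta_j=\min(1,r/K_j). \tag{8}$$

Note that $\eta_1\le\dots\le\eta_d$. Equation (7) follows if, for all $\phi$ and $r$,

$$\Gamma_i(r)\,L_i(\phi)^2\lesssim\mathcal E_r(\phi). \tag{9}$$

The reverse bound on $S_i$ follows if one fixed trial function with $L_i(\phi)\ne0$ satisfies

$$\mathcal E_r(\phi)\lesssim\Gamma_i(r) \tag{10}$$

for all steps present in $w$.

**Proof of Eq. (9).** Take $j=d$ if $i<d$, and $j=d-1$ if $i=d$, so that $\min(\eta_i,\eta_j)=\eta_{i^*}$. Let $\Phi_t$ be the cyclotron flow

$$\dot u_i=\partial_j\varepsilon,\qquad \dot u_j=-\partial_i\varepsilon,$$

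with the other coordinates fixed. It conserves $\varepsilon$ and volume, and hence $\nu$. Using this invariance and $\int_0^t(\partial_i\varepsilon)\circ\Phi_s\,ds=u_j-u_j\circ\Phi_t$, we obtain

$$t\,L_i(\phi)=\int u_j\,(\phi-\phi\circ\Phi_{-t})\,d\nu+\int_0^t\!ds\int\partial_i\varepsilon\,(\phi-\phi\circ\Phi_{-s})\,d\nu .$$

For $0<t\le1$ it follows that

$$|L_i(\phi)|\lesssim\frac1t\,\sup_{|s|\le t}\int|\phi-\phi\circ\Phi_s|\,d\nu. \tag{11}$$

Let $Q(u)$ be the set of $v\in\Sigma$ with $|v_l-u_l|\le c\eta_l$ for all $l$, and let $M(u)=\nu(Q(u))$. Fix $c$ so small that any two points of $Q(u)$ have $F\ge1/2$ and momentum transfer less than $r$. Choose $t=c'\eta_{i^*}$, with $c'$ so small that $\Phi_su\in Q(u)$ for $|s|\le t$. Now average the inequality

$$|\phi(u)-\phi(\Phi_su)|\le|\phi(u)-\phi(v)|+|\phi(\Phi_su)-\phi(v)|$$

over $v\in Q(u)$, and integrate over $u$. Cauchy-Schwarz and the invariance of $\nu$ give

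$$\int|\phi-\phi\circ\Phi_s|\,d\nu\lesssim(N\mathcal E_r)^{1/2},\qquad N=\int\frac{d\nu}{M}. \tag{12}$$

To bound $N$, tile space with boxes of sides $c\eta_l$. If $u$ lies in a tile, then $Q(u)$ contains the part of $\Sigma$ in that tile, so each tile contributes at most 1 to $N$. The tiles that meet $\Sigma$ lie within a distance $O(\eta_d)$ of it, in a region of volume $O(\eta_d)$. Therefore $N\lesssim\eta_d/(\eta_1\cdots\eta_d)=1/(\eta_1\cdots\eta_p)$. Equations (11) and (12) now give Eq. (9).

**Proof of Eq. (10) in case (a).** Replace $w(q)$ by $w(\max(q,K_{m+1}))$, which changes it by a bounded factor. All steps then have $r\ge K_{m+1}$, so $\Gamma_i=\eta_i^2\,\eta_1\cdots\eta_m$.

For $m\ne1$ take $\phi=u_i$. Then $L_i$ is the volume enclosed by $\Sigma$. Contributing pairs have $|\phi-\phi'|\lesssim\eta_i$. For $m\ge2$ their total measure is $\lesssim\eta_1\cdots\eta_m\int\rho^2$ by Young's inequality, and for $m=0$ it is bounded. This gives Eq. (10).

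For $m=1$, Euler's relation shows that $(\partial_2\varepsilon,\dots,\partial_d\varepsilon)\ne0$ on the slice $u_1=0$. Hence $\rho$ is bounded on some interval $|u_1|\le r_0$. Let $\chi\ge0$ be a smooth bump supported in $|u_1|\le r_0/2$, with $\chi(0)>0$. Take $\phi=\int_0^{u_1}\chi$ for $i=1$, and $\phi=\chi(u_1)u_i$ for $i>1$. In both cases $L_i=\int_{\varepsilon\le1}\chi\,d^du>0$. If $\eta_1$ is below a small constant, contributing pairs lie in $|u_1|\le r_0$, have measure $\lesssim\eta_1$, and obey $|\phi-\phi'|\lesssim\eta_i$. Otherwise $\Gamma_i\asymp1$ and Eq. (10) is immediate.

**Proof of Eq. (10) in case (b).** Take $\phi=\chi(x)u_i$, with $\chi\ge0$ a smooth bump supported in $|x|\le1/2$ (and $\chi=1$ if $m=0$). Then $L_i>0$ because $u_i\partial_i\varepsilon\ge0$, and contributing pairs obey $|\phi-\phi'|\lesssim\eta_i$. We may again assume that $\eta_1$ is small, so these pairs lie in $|x|\le3/4$.

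In that region $\nu$ is a bounded density in $x$ times the uniform measure on a sphere in $y$ whose radius is of order one. The pairs therefore have measure $\lesssim\eta_1^m\eta_d^{\,d-m-1}=\eta_1\cdots\eta_p$. Since $\eta_i=\eta_{i^*}$ outside the excluded case, Eq. (10) follows.

We now apply the general result to the three kinds of disorder. For Coulomb disorder $w(q)\asymp\int_{q_s}^\infty r^{-2p-1}\,\mathbb 1(q<r)\,dr$, so that

$$G_i\asymp\int_{q_s}^\infty r^{-2p-1}\,\Gamma_i(r)\,dr. \tag{13}$$

**(1) Screened Coulomb potential at low energy ($E_F\le1$).** Equation (2) gives $q_s\asymp E_F^b$ with

$$b=\frac{A-1}{d-1}.$$

Let $m$ be the number of axes with $a_j<b$. These are the axes along which $K_j/q_s\to\infty$ as $E_F\to0$. Since $a_d\le1$, we have $b\le(a_1+\dots+a_p)/p\le a_p$. Thus $m\le d-2$ and $K_{m+1}\lesssim q_s$, and we are in case (a).

If $m=0$, then $\Gamma_i\asymp1$ for $r\ge q_s$. If $m\ge1$, then $\Gamma_i$ grows no faster than $r^{m+2}$, and $m+2<2p$. Either way, Eq. (13) is dominated by $r\sim q_s$. Using $E_Fq_s^p\asymp n$, we find

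$$\sigma_{ii}\asymp\frac{n^2}{\min(K_i,q_s)^2}\prod_{j=1}^d\max\Big(1,\frac{K_j}{q_s}\Big)\asymp E_F^{\delta_i}, \tag{14}$$

$$\boxed{\;\delta_i=2A-2\max(a_i,b)-\sum_{j=1}^d\max(0,\,b-a_j)\;} \tag{15}$$

For $d=2$ and $3$ this needs no further assumption. In higher dimensions the condition on $\rho$ holds whenever $\varepsilon^2$ is a sum of terms $|\mathbf k_B|^{2\alpha_B}$ over disjoint groups $B$ of coordinates.

To see this, split $\varepsilon^2=X(x)+Y(y)$, with $x$ the first $m$ coordinates, and put $A'=\sum_{j>m}a_j$. The volume of $\{Y\le t\}$ is proportional to $t^{A'/2}$, so $\rho\propto(1-X)^{A'/2-1}$. Then

$$\int\rho^2\,d^mx\propto\int_0^1(1-t)^{A'-2}\,t^{(A-A')/2-1}\,dt,$$

which converges exactly when $A'>1$. Since $a_j<b$ for $j\le m$, we have $A'=1+pb-\sum_{j\le m}a_j>1$. Self-consistent screening thus enforces the required condition.

Every $\delta_i$ is positive: it equals $2(A-a_i)$ if $m=0$, and is at least $(2p-m)b$ if $m\ge1$. Because Eq. (7) is unconditional, the screened Coulomb conductivity vanishes at the node for every dispersion obeying Eq. (1).

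**(2) Weakly screened Coulomb potential ($q_s\le K_p$).** For $r\le K_p$, the integrand of Eq. (13) is $r^{1-p}/(K_{i^*}^2K_1\cdots K_p)$. The range $r>K_p$ contributes as much as $K_p/2<r<K_p$ would, up to a constant. In case (b) we therefore obtain

$$\sigma_{ii}\asymp\begin{cases}E_F^2,&d=2,\\[2pt] E_F^2K_1K_2\big/\big[1+\ln(K_2/q_s)\big],&d=3,\\[2pt] E_F^2K_1\cdots K_p\,q_s^{\,d-3},&d\ge4.\end{cases} \tag{16}$$

For isotropic bands this gives the unscreened exponent of Ref. [4] in $d=2$, and also in $d=3$ apart from the usual Coulomb logarithm. For $d\ge4$ the conductivity vanishes as a power of $q_s$, so there is no unscreened limit to which that exponent could apply.

**(3) Short-range potential.** Case (a) with $m=0$ gives $S_i\asymp1$, so $\delta_i=2-2a_i$. The conductivity at the node is nonzero precisely along the linearly dispersing axes.

### B. Conductivity in 3D (2D) with anisotropic band dispersion

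Equation (15) gives the following low-energy exponents for screened Coulomb disorder.

| Node | $(\alpha_1,\dots,\alpha_d)$ | $\delta_1$ | $\delta_d$ |
|---|---|---|---|
| Isotropic | $(\alpha,\dots,\alpha)$ | $2(d-1)/\alpha$ | $2(d-1)/\alpha$ |
| 2D semi-Dirac | $(J,1)$ | $2$ | $2/J$ |
| Multi-Weyl | $(J,J,1)$ | $2+2/J$ | $4/J$ |
| 3D semi-Dirac | $(J,1,1)$ | $\frac52+\frac3{2J}$ | $\frac32+\frac5{2J}$ |

The first three rows have $m=0$. They reproduce the strong-screening results of Refs. [4], [10] (for $J=2$) and [9], and show that these exponents hold at low energy for any fixed coupling.

The last row belongs to a different regime, which occurs in 3D exactly when $a_1<a_2+a_3-1$. For $J=2$, the screening wave vector $q_s\asymp E_F^{3/4}$ lies between the width $E_F$ and the length $E_F^{1/2}$ of the Fermi needle. One collision can take a carrier around the needle, but only a short step along it. We find

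$$\sigma_{11}\asymp E_F^{13/4}\asymp n^{13/10},\qquad \sigma_{22}\asymp\sigma_{33}\asymp E_F^{11/4}\asymp n^{11/10}. \tag{17}$$

The strong-screening estimate would give $E_F^4$ and $E_F^3$. It fails at sufficiently low energy however large the coupling is.

We turn to the short axis of a pancake, the case excluded from (b). For an integer $J\ge2$, take

$$H={\rm Re}P\,\sigma_x+{\rm Im}P\,\sigma_y+k_d\,\sigma_z, \tag{18}$$

with $P=(k_1+ik_2)^J$ in 3D (multi-Weyl) and $P=k_1^J$ in 2D (semi-Dirac). Let $E_F\le1$ and $q_s\le K_1=E_F^{1/J}$. Define

$$\xi=\frac{q_s}{K_1},\qquad \theta=\max\big(\xi,\,E_F^{1-1/J}\big),\qquad R=\min(1,\theta^p\Lambda)^{1/(2J+p)},$$

where $\Lambda=1$ in 2D and $\Lambda=1+\ln(1/\xi)$ in 3D. By Eq. (2), $\xi$ and $\Lambda$ depend on the coupling but not on $E_F$.

The Appendix proves that, uniformly in $E_F$ and $q_s$,

$$\sigma_{dd}\asymp K_1^{2p}\times\begin{cases}R^{2p}/\Lambda,&\text{chiral band, Eq. (18)},\\[2pt] \min(\theta^p,1/\Lambda),&\text{same dispersion, }F=1.\end{cases} \tag{19}$$

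The scale $R$ has a simple meaning. The axial current relaxes through jumps between the two faces of the pancake. In the chiral band, the states at the two poles are orthogonal. At rescaled distance $R$ from a pole, jumps therefore occur at a reduced rate proportional to $\theta^{-p}R^{2J}$. Scattering within one face moves a carrier this distance at a rate proportional to $\Lambda R^{-p}$. Equating the two rates gives the size of a long-lived polar cap, which dominates the current.

For a multi-Weyl node with $\xi\ll1$, Eq. (16) gives $\sigma_{xx}\asymp E_F^{2+2/J}/\Lambda$ for all $E_F\le1$. Equation (19) gives

$$\sigma_{zz}\asymp\begin{cases}E_F^{4/J}\,\xi^{4/(J+1)}\,\Lambda^{-\frac{J-1}{J+1}},&E_F^{1-1/J}\le\xi,\\[3pt] E_F^{8/(J+1)}\,\Lambda^{-\frac{J-1}{J+1}},&\xi\le E_F^{1-1/J}\le\Lambda^{-1/2},\\[3pt] E_F^{4/J}\,\Lambda^{-1},&\Lambda^{-1/2}\le E_F^{1-1/J}\le1.\end{cases} \tag{20}$$

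The middle line is the weak-screening regime of a thin pancake, and its window widens without limit as the coupling decreases. In the notation of Ref. [9], this regime has

$$\boxed{\;\zeta_{xx}=\frac1J,\qquad \zeta_{zz}=\frac2{J+1}\;} \tag{21}$$

Thus $\sigma_{zz}\propto n^{4/3}$ for double-Weyl nodes and $n^{6/5}$ for triple-Weyl nodes. The non-chiral bands give $\sigma_{zz}\asymp E_F^{2+2/J}$ in the same window, that is, $n^{3/2}$ and $n^{8/5}$.

For $E_F\ge1$ the model's Fermi surface is a needle along $z$, and Eq. (16) gives $\sigma_{xx}\asymp\sigma_{zz}\asymp E_F^{3+1/J}/\Lambda$. Both components of the multi-Weyl conductivity are thereby determined, up to constant factors, at all energies.

In 2D, for $q_s\le E_F\le1$, which includes the unscreened limit, we obtain

$$\sigma_{xx}\asymp E_F^2,\qquad \sigma_{yy}\asymp E_F^{6/(2J+1)}. \tag{22}$$

The ordinary semi-Dirac point thus has $\sigma_{yy}\asymp E_F^{6/5}$, compared with $E_F^{3/2}$ without chirality.

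### C. Temperature dependent conductivity including thermal screening

Let $\langle h\rangle=\int h(E)\,(-\partial f/\partial E)\,dE$, where $f$ is the Fermi function with chemical potential $\mu$. For elastic scattering,

$$\sigma_{ii}(\mu,T)=\big\langle\sigma_{ii}(|E|;q_s)\big\rangle,\qquad q_s^p=gU\big\langle D(|E|)\big\rangle. \tag{23}$$

Put $E_*=\max(|\mu|,T)$. For every fixed $s>-1$,

$$\langle|E|^s\rangle\asymp E_*^s. \tag{24}$$

Indeed, the thermal weight has a finite fraction of its mass in $E_*\le|E|\le3E_*$. It decays exponentially beyond that range, and its density is $\lesssim1/E_*$ for $|E|\le E_*/2$. Taking $s=A-1$ shows that $q_s$ is within a constant factor of its zero-temperature value at $E_F=E_*$. By Eq. (5), a bounded change in $q_s$ changes $\sigma_{ii}$ by a bounded factor.

Next hold $q_s$ fixed and multiply $E$ by $\lambda\ge1$. Each $K_j$ grows by a factor between $1$ and $\lambda$, so the kernel $w$ is multiplied pointwise by a factor between $\lambda^{-2p}$ and $1$. Equations (4) and (5) then give

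$$\sigma_{ii}(E;q_s)\le\sigma_{ii}(\lambda E;q_s)\le\lambda^{2d}\,\sigma_{ii}(E;q_s).$$

The same inequalities hold for short-range disorder. In Eq. (23), the energies $|E|\ge E_*$ give a lower bound $\gtrsim\sigma_{ii}(E_*;q_s)$. Equation (24) with $s=2d$ gives the matching upper bound. Hence

$$\sigma_{ii}(\mu,T)\asymp\sigma_{ii}(E_F=E_*,\,T=0). \tag{25}$$

At fixed doping, integrating $\partial n/\partial\mu\asymp E_*^{A-1}$ gives $|n|\asymp|\mu|E_*^{A-1}$. This implies $E_*\asymp\max(E_F,T)$.

Equation (25) holds for every dispersion obeying Eq. (1) and at every coupling. It proves in general the replacement rule $E_F\to T$ noted for particular models in Refs. [4,9,10]. In particular, $\gamma_i=\delta_i$. An undoped 3D semi-Dirac system has $\sigma_{11}\asymp T^{13/4}$ and $\sigma_{22}\asymp T^{11/4}$, and an undoped double-Weyl system has $\sigma_{zz}\propto T^{8/3}$ in the weak-screening window.

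## III. DISCUSSION AND CONCLUSION

The isotropic screened Coulomb law $\delta=2(d-1)/\alpha$ is one case of Eq. (15). Two conclusions of the isotropic theory survive anisotropy: screened Coulomb disorder drives the Boltzmann conductivity to zero at the node, and the temperature and Fermi-energy exponents coincide. Two others do not. A superlinear dispersion need not become strongly screened at low density, and the exponents need not be independent of chirality.

The chirality effect is related to the absence of backscattering in graphene-like bands [14]. In 3D the underlying zero of the overlap is forced by topology. Choose continuous Bloch vectors on each of the two faces of the pancake. The overlap between states directly above one another is then a continuous complex function on a disk. On the rim it has unit modulus and winding number $\pm J$, so it must vanish somewhere inside. In Eq. (18) all these zeros sit at the pole. The exponent $8/(J+1)$ relies on this, and our derivation does not cover models in which the zeros split.

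The results have the following limits.

1. They are statements about the Born-Boltzmann equation, which requires dilute, weak disorder. Electron-hole puddles [15], localization and inelastic collisions are omitted.
2. We use TF screening, as in Refs. [4,9,10]. By Eq. (5), the exponents survive any change that multiplies the on-shell scattering rate by a factor bounded above and below. We have not shown that interband screening [3] is such a change.
3. The bounds determine powers and logarithms, but not numerical prefactors.
4. Outside cases (a) and (b) and the pancakes of Sec. II B, we have only the upper bound (7). An example is a weakly screened node with three distinct exponents.

In conclusion, we have obtained the scaling of the Boltzmann conductivity with density and temperature for anisotropic band touchings directly from the collision equation. The results include new exponents for 3D semi-Dirac fermions and fix the weak-screening exponents of multi-Weyl and 2D semi-Dirac fermions.

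## APPENDIX: CONDUCTIVITY ALONG THE SHORT AXIS OF A PANCAKE

We prove Eq. (19). Here $p=1$ or $2$, and $\sigma_{dd}=S_d$ because $K_d=E_F$.

Write $u=(x,\pm h(x))$, with $x\in\mathbb R^p$, $|x|\le1$ and $h=(1-|x|^{2J})^{1/2}$. On each face $d\nu=dx/h\ge dx$. If $\phi_\pm(x)$ are the values of $\phi$ on the two faces, then

$$L_d(\phi)=\int\psi\,dx,\qquad \psi=\phi_+-\phi_-.$$

Put $\hat{\mathcal E}=K_1^{2p}\mathcal E$. Up to constant factors, its kernel is

$$F(u,u')\,\big(|x-x'|+E_F^{1-1/J}|u_d-u_d'|+\xi\big)^{-2p}. \tag{A1}$$

For the chiral band,

$$4F=|P(x)+P(x')|^2+(u_d+u_d')^2. \tag{A2}$$

Equations (7) and (13) already give

$$S_d\lesssim K_1^{2p}/\Lambda. \tag{A3}$$

**Lower bound.** Take $\phi_+=\chi(x/R)$ and $\phi_-=0$, where $\chi\ge0$ is a fixed smooth bump supported in $|x|\le1/2$. Then $L_d\asymp R^p$. In every contributing pair, one point lies on the upper face with $|x|\le R/2$.

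Partners with $|x'|\ge3/4$ see a bounded kernel and contribute $\lesssim R^p$. For the remaining partners $d\nu'\lesssim dx'$, and we put $z=x'-x$. Pairs on the same face contribute

$$\lesssim R^p\int\frac{\min(1,|z|^2/R^2)}{(|z|+\xi)^{2p}}\,d^pz\lesssim\Lambda .$$

For pairs on opposite faces, $|u_d-u_d'|\ge1/2$. Also $1-h\le|x|^{2J}$, so Eq. (A2) gives $F\lesssim R^{2J}+|z|^{2J}$. Since $2J>p$, these pairs contribute

$$\lesssim R^p\int_{|z|\le2}\frac{R^{2J}+|z|^{2J}}{(|z|+\theta)^{2p}}\,d^pz\lesssim R^{2J+p}\theta^{-p}+R^p\lesssim\Lambda .$$

Thus $\hat{\mathcal E}\lesssim\Lambda$, and Eq. (5) gives $S_d\gtrsim K_1^{2p}R^{2p}/\Lambda$.

**Upper bound.** If $R$ exceeds a small fixed constant, Eq. (A3) suffices. Assume therefore that $R$ is small. Then

$$R^{2J+p}=\theta^p\Lambda,\qquad \xi\le\theta\le R^3 .$$

First consider $|x|\ge R$ and $|x'-x|\le\theta$. Since $\theta/|x|\le R^2$, we have $|P(x)-P(x')|\le|x|^J$. Hence $F\ge|x|^{2J}/4$, and the kernel (A1) is $\gtrsim|x|^{2J}\theta^{-2p}$, whichever faces the two points lie on. Average

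$$\psi(x)^2\le2[\phi_+(x)-\phi_+(x')]^2+2[\phi_-(x)-\phi_+(x')]^2$$

over the admissible $x'$, which fill a volume $\gtrsim\theta^p$. This gives

$$\int_{|x|\ge R}|x|^{2J}\psi^2\,dx\lesssim\theta^p\,\hat{\mathcal E}. \tag{A4}$$

By Cauchy-Schwarz and $2J>p$,

$$\Big(\int_{|x|\ge R}|\psi|\,dx\Big)^2\lesssim R^{p-2J}\theta^p\,\hat{\mathcal E}=\frac{R^{2p}}\Lambda\,\hat{\mathcal E}. \tag{A5}$$

Next consider the cap $B=\{|x|\le2R\}$, and define

$$I(r)=\iint_{B\times B,\;|x-x'|\le r}(\psi-\psi')^2\,dx\,dx'.$$

We use a standard doubling argument. Inserting the midpoint of $x$ and $x'$ and changing variables gives $I(2r)\le2^{p+2}I(r)$. Hence $I(r)\gtrsim(r/R)^{p+2}I(4R)$ for $r\le4R$.

Within the cap on either face, $F\ge1/2$ and $|h-h'|\le|x-x'|$. The kernel is therefore $\gtrsim(|x-x'|+\xi)^{-2p}$, and

$$\hat{\mathcal E}\gtrsim\int_\xi^{4R}r^{-2p-1}I(r)\,dr\gtrsim\frac{I(4R)}{R^{p+2}}\int_\xi^{4R}r^{1-p}\,dr\gtrsim\frac{\Lambda\,I(4R)}{R^{2p}}. \tag{A6}$$

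The last step uses $R\ge\xi^{1/3}$.

Finally, average $|\psi(x)|\le|\psi(x')|+|\psi(x)-\psi(x')|$ over $R\le|x'|\le2R$, and integrate over $|x|<R$. By Cauchy-Schwarz,

$$\int_{|x|<R}|\psi|\,dx\lesssim\int_{|x|\ge R}|\psi|\,dx+I(4R)^{1/2}.$$

Together with Eqs. (A5) and (A6), this yields $L_d^2\lesssim R^{2p}\hat{\mathcal E}/\Lambda$ for every $\phi$. This proves the chiral case.

**Non-chiral band.** For $F=1$, the argument leading to Eq. (A4) applies at all $|x|\le1$ and without the weight $|x|^{2J}$. It gives $\int\psi^2dx\lesssim\theta^p\hat{\mathcal E}$. With Eq. (A3), this shows that $S_d\lesssim K_1^{2p}\min(\theta^p,1/\Lambda)$. The trial function above, with $R$ replaced by 1, has $L_d\asymp1$ and $\hat{\mathcal E}\lesssim\Lambda+\theta^{-p}$, which gives the matching lower bound.
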